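\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\SOut}{\mathrm{SOut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
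\newcommand{\EA}{\mathcal{EA}}

\begin{document}

\title{Symmetries of aspherical manifolds, elementary amenable groups and sharp bounds in the topological Zimmer program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=E_n(R)$, $EU_{2n}(R,\Lambda)$, $\SAut(F_n)$ or $\SOut(F_n)$, with $n\geq 3$. Ye proved that $G$ acts trivially on closed flat manifolds of dimension less than $n$. We prove this for all aspherical manifolds, compact or not, with elementary amenable fundamental groups. These include all almost flat manifolds and infra-solvmanifolds. For closed manifolds of this kind, we raise the bound for $EU_{2n}(R,\Lambda)$ to the sharp value $2n$. When $n\geq5$, we also compute, for every ring $R$, the least dimension in which $E_n(R)$ acts nontrivially. In each of these critical dimensions only tori occur.
\end{abstract}

\section{Introduction}

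A connected manifold is called aspherical if its universal cover is contractible. Closed flat manifolds are aspherical, with virtually abelian fundamental groups. Almost flat manifolds and infra-solvmanifolds are aspherical, with virtually polycyclic fundamental groups. All these groups are elementary amenable, i.e.\ built from finite and abelian groups by extensions and directed unions. Denote by $\EA$ the class of aspherical topological manifolds, compact or not, with elementary amenable fundamental groups. Throughout, actions are by homeomorphisms and rings are associative with identity. We study the following question.

\begin{problem}\label{prob}
Given a group $G$, what is the least dimension of a manifold in $\EA$ on which $G$ acts nontrivially?
\end{problem}

The motivation is a topological version of Zimmer's conjecture, stated by Ye \cite[Conjecture 1.1]{ye2}.

\begin{conjecture}\label{conj}
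If $n\geq3$ and $r<n$, then every action of $\SL_n(\Z)$ on a closed aspherical $r$-manifold has finite image.
\end{conjecture}

Let $E_n(R)$ be the elementary group over a ring $R$, and $EU_{2n}(R,\Lambda)$ the elementary unitary group of $2n\times2n$ matrices over a form ring. Let $\SAut(F_n)$ and $\SOut(F_n)$ be the special automorphism and special outer automorphism groups of the free group $F_n$. Ye \cite[Theorem 1.5]{ye3} proves that these groups act trivially on closed flat manifolds of dimension less than $n$. Our first result needs neither flatness nor compactness.

\begin{theorem}\label{thA}
Let $G=E_n(R)$, $EU_{2n}(R,\Lambda)$, $\SAut(F_n)$ or $\SOut(F_n)$, with $n\geq3$, and let $M^r\in\EA$. If $r<n$, then every action of $G$ on $M$ is trivial.
\end{theorem}

In particular, Conjecture \ref{conj} holds for all almost flat manifolds and all infra-solvmanifolds. There is also a consequence for arbitrary aspherical manifolds.

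\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{thA} and let $M^r$ be any aspherical manifold with $r<n$. Let $N$ be a characteristic elementary amenable subgroup of $\pi=\pi_1(M)$. An action of $G$ on $M$ is trivial if and only if the induced homomorphism $G\to\Out(\pi/N)$ is trivial.
\end{corollary}

The action of $\SL_n(\Z)$ on the torus $T^n$ shows that the bound $n$ is sharp for $E_n(\Z)$, $\SAut(F_n)$ and $\SOut(F_n)$. For unitary groups acting on closed manifolds it can be doubled.

\begin{theorem}\label{thB}
Let $n\geq3$ and let $M^r\in\EA$ be closed.
\begin{enumerate}
\item[(i)] If $r<2n$, then every action of $EU_{2n}(R,\Lambda)$ on $M$ is trivial.
\item[(ii)] Suppose that $r=2n$ and $EU_{2n}(R,\Lambda)$ acts nontrivially on $M$, or that $r=n$ and one of $E_n(R)$, $\SAut(F_n)$, $\SOut(F_n)$ does. Then $\pi_1(M)\cong\Z^r$, i.e.\ $M$ is homotopy equivalent to a torus.
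\end{enumerate}
\end{theorem}

The bound $2n$ is attained by $\Sp_{2n}(\Z)$ acting on $T^{2n}$.

For an individual ring, much more can be true. Let $a(R)$ be the least rank of a nonzero $R$-module whose additive group is free abelian of finite rank. For a finite simple $R$-module $S$, let $q_S$ be the order of the field $\mathrm{End}_R(S)$. Put
\[
b_n(R)=\min_S\frac{|S|^n-q_S}{q_S-1},\qquad d_n(R)=\min\{n\,a(R),\ b_n(R)\},
\]
where a minimum over the empty set is $\infty$. The following solves Problem \ref{prob} for closed manifolds and every ring.

\begin{theorem}\label{thC}
Let $R$ be any ring and $n\geq5$. The group $E_n(R)$ acts nontrivially on some closed $M^r\in\EA$ if and only if $r\geq d_n(R)$. When $r=d_n(R)$, every such $M$ has fundamental group $\Z^r$.
\end{theorem}

For example,
\[
d_n(\Z[i])=2n,\qquad d_n(\Z[\tfrac12])=\frac{3^n-3}{2},\qquad d_n(\F_q[t])=\frac{q^n-q}{q-1}.
\]
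For these rings the bound of \cite{ye3} is $n$. Thus Theorems \ref{thB} and \ref{thC} improve on it even for flat manifolds.

Weinberger \cite{wein} proves the case of $\SL_n(\Z)$ acting on tori. Bridson and Vogtmann \cite{bv} treat $\SAut(F_n)$ acting on acyclic manifolds. Ye \cite{ye1} extends this to $E_n(R)$ and $EU_{2n}(R,\Lambda)$, and obtains the bound $2n$ on acyclic manifolds when $1\in\Lambda$. For $G=\SL_n(\Z)$, Ye \cite{ye2} proves Corollary \ref{cor} with $N=1$. He also proves Theorem \ref{thA} for this group when $\pi_1(M)$ is finitely generated nilpotent, and when $M$ is almost flat and the induced map to the outer automorphism group of the holonomy group is trivial. For smooth actions see Brown, Fisher and Hurtado \cite{bfh}, and for a survey of topological actions see \cite{ye4}.

As in \cite{wein,ye2}, we first show that the outer action on $\pi_1(M)$ is trivial and then use torsion. The difficulty is that only an extension of $G$ acts on $\pi_1(M)$. In \cite{ye3} this is handled by Collins' Jordan bound and a computer search among finite subgroups of $\GL_r(\Z)$. We instead adapt an argument of Feit and Tits \cite{ft} to extensions with infinite, virtually solvable kernels. This produces a projective representation of $G$ itself, and no computer calculation is needed.

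\begin{remark}
Some hypothesis on $\pi_1(M)$ is necessary in Theorem \ref{thA}, since the finite quotient $\SL_n(\F_2)$ acts freely on a hyperbolic surface. We do not prove Conjecture \ref{conj} for all aspherical manifolds. We also do not determine the exact dimension for every ring in the cases of $E_3(R)$, $E_4(R)$ and $EU_{2n}(R,\Lambda)$.
\end{remark}

Section 2 contains the algebraic reduction, and Section 3 applies it to manifolds. In Section 4 we bound the degrees of representations of our groups. The theorems are proved in Section 5.

\section{Minimal dimensions}

Let $h$ be a positive integer. We say that a group $G$ has property $(P_h)$ if the following homomorphisms are all trivial:
\begin{itemize}
\item every homomorphism from $G$ to the symmetric group $\Sym(h)$;
\item every homomorphism from $G$ to $\Sp_{2m}(\F_p)$, for $p$ prime and $p^m\leq h$.
\end{itemize}
Given a surjection $\Gamma\to G$, a subgroup of $\Gamma$ that maps onto $G$ is called a \emph{supplement}. Vector spaces are finite-dimensional.

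\begin{lemma}\label{pair}
Let $W$ be a complex vector space and $A<\PGL(W)$ an abelian group. Let $\tilde A<\GL(W)$ be its preimage and $Z$ the center of $\tilde A$. The commutator induces a nondegenerate alternating pairing on $\tilde A/Z$ with values in $\C^*$, and $|\tilde A/Z|\leq(\dim W)^2$.
\end{lemma}

\begin{proof}
The first claim holds because commutators in $\tilde A$ are scalars. Representatives of distinct cosets of $Z$ are eigenvectors, with distinct characters, for the conjugation action of $\tilde A$ on $\mathrm{End}(W)$. So they are linearly independent.
\end{proof}

For finite groups, the next lemma is essentially due to Feit and Tits \cite{ft}.

\begin{lemma}\label{red}
Let $1\to K\to\Gamma\to G\to1$ be exact, where $K$ is virtually solvable and $G$ has $(P_h)$. Let $V$ be a complex $\Gamma$-module of dimension at most $h$. There is a supplement $\Gamma_1$ such that $K\cap\Gamma_1$ acts by scalars on every composition factor of the $\Gamma_1$-module $V$.
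\end{lemma}

\begin{proof}
Replace $\Gamma$ by a supplement for which the composition length of $V$ is maximal. Each composition factor $W$ then stays irreducible under every smaller supplement. We claim:
\begin{quote}
$(*)$ A subgroup of $\GL(W)$ that is normalized by a supplement and has a common eigenvector consists of scalars.
\end{quote}
Indeed, the supplement permutes the common eigenspaces, and there are at most $h$ of them. By $(P_h)$, the stabilizer of one of them is again a supplement. So this eigenspace is $W$.

The identity component of the Zariski closure of the image of $K$ in $\GL(W)$ is solvable. By the Lie--Kolchin theorem and $(*)$, it is scalar. Hence the image $K_W$ of $K$ in $\PGL(W)$ is finite. Replace $\Gamma$ by a smaller supplement that minimizes $\sum_W|K_W|$. By the Frattini argument, the normalizer in $\Gamma$ of a Sylow subgroup of $K_W$ is a supplement. By minimality the Sylow subgroup is normal in $K_W$. Thus $K_W$ is nilpotent.

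Suppose that $K_W\neq1$. Let $A$ be a minimal nontrivial $\Gamma$-invariant subgroup of its center. Then $A$ is an elementary abelian $p$-group, and the center of $\tilde A$ is scalar by $(*)$. By Lemma \ref{pair}, $A$ is a symplectic space $\F_p^{2m}$ with $p^m\leq h$. Since $K$ centralizes $A$, conjugation gives a homomorphism $G\to\Sp_{2m}(\F_p)$, which is trivial by $(P_h)$. Minimality of $A$ now gives $|A|=p$, a contradiction.
\end{proof}

\begin{lemma}\label{unip}
Let $L$ be a perfect group with $(P_h)$, mapping to $\PGL(W)$ with $\dim W\leq h$. If $L$ normalizes an abelian group $A<\PGL(W)$, then $[L,A]$ consists of unipotent elements.
\end{lemma}

\begin{proof}
We first show that $L$ acts trivially on any abelian group $B$ of order at most $h^2$ that carries an $L$-invariant nondegenerate alternating pairing. We use induction on $|B|$. Let $B_0$ be a minimal nonzero invariant subgroup.

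If $B_0\cap B_0^\perp=0$, then $B=B_0\oplus B_0^\perp$ and $B_0$ is a symplectic space over some $\F_p$. We apply $(P_h)$ to $B_0$ and induction to $B_0^\perp$. Otherwise $B_0\subset B_0^\perp$, so $|B_0|\leq h$. Then $L$ acts trivially on $B_0$, on its dual $B/B_0^\perp$, and by induction on $B_0^\perp/B_0$. Being perfect, $L$ acts trivially on $B$.

Taking $B=\tilde A/Z$ as in Lemma \ref{pair}, we get $[L,\tilde A]\subset Z$. The group $L$ permutes the characters of $Z$ occurring in $W$, and fixes each of them by $(P_h)$. So $[L,Z]$ is unipotent. Since $L$ is perfect and $A$ is abelian, $[L,A]=[L,[L,A]]$. This lies in the image of $[L,Z]$.
\end{proof}

\begin{lemma}\label{psl}
Let $N\geq5$ and $\beta=(q^N-q)/(q-1)$. If a finite subgroup of $\GL_h(\C)$ maps onto $Q=\PSL_N(\F_q)$, then $h\geq\beta$.
\end{lemma}

\begin{proof}
The least degree of a nontrivial complex projective representation of $Q$ is $\beta$ (see \cite{gt}). Suppose that $h<\beta$. It suffices to prove that $Q$ has $(P_h)$. For then Lemma \ref{red} gives a supplement whose composition factors are projective representations of $Q$, hence one-dimensional. This supplement is abelian, which is absurd.

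Homomorphisms $Q\to\Sym(h)$ are trivial by the degree bound. Suppose that $Q$ embeds in $\Sp_{2m}(\F_p)$. We show that $p^m\geq2q^{N-1}$, which exceeds $\beta$.

Assume that $p\nmid q$. The group $Q$ contains the additive group $\F_q^{N-1}$, whose nontrivial characters are permuted transitively by its normalizer. Hence $2m\geq u-1$, where $u=q^{N-1}\geq16$. So $p^m\geq2^{(u-1)/2}\geq2u$.

Assume that $q=p^f$. It is enough to prove $m\geq Nf$. Let $B$ be a nontrivial composition factor of $\F_p^{2m}$. By Steinberg's theorems \cite{st}, $B\otimes\overline{\F}_p$ is the direct sum of the $e$ distinct Galois conjugates of a module $\bigotimes_{i<f}L(\lambda_i)^{(p^i)}$. The tuple $(\lambda_i)$ of restricted weights is determined by the module, and Galois conjugation shifts it cyclically. If $t$ of the $\lambda_i$ are nonzero, then $et\geq f$ and $\dim B\geq eN^t$.

If $t\geq2$, then $2m\geq eN^t\geq2Net\geq2Nf$. Let $t=1$, so that $e=f$ and $\dim B\geq Nf$. If $B$ is not self-dual, then $B^*$ is another composition factor and $2m\geq2Nf$. If $B$ is self-dual, so is its nonzero weight $\lambda_i$. This weight is then not a multiple of the first or last fundamental weight, so its Weyl orbit has at least $\binom N2\geq2N$ elements. Again $2m\geq2Nf$.
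\end{proof}

Recall that the Steinberg group $\St_n(R)$, $n\geq3$, has generators $x_{ij}(a)$ that are additive in $a\in R$. The other relations are $[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)$ for distinct $i,j,k$, and $[x_{ij}(a),x_{kl}(b)]=1$ for $j\neq k$, $i\neq l$. Taking logarithms of these generators is a classical device (cf.\ \cite{bms,ks}).

\begin{lemma}\label{lie}
Let $n\geq3$. Suppose that a homomorphism from $\St_n(R)$ to $\GL(W)$ or $\PGL(W)$ sends every $x_{ij}(a)$ to a unipotent element, with nilpotent logarithm $X_{ij}(a)\in\mathfrak{sl}(W)$. Put $X_{ij}=X_{ij}(1)$ and $H_{ij}=[X_{ij},X_{ji}]$. Then the $X_{ij}(a)$ are additive in $a$ and satisfy the Steinberg relations for the Lie bracket. Moreover,
\[
H_{ij}+H_{jk}=H_{ik},\qquad [H_{ij},X_{kl}(a)]=(\delta_{ik}-\delta_{il}-\delta_{jk}+\delta_{jl})X_{kl}(a).
\]
In particular, the $X_{ij}$ define a representation of $\mathfrak{sl}_n$ on $W$, and $X_{ij}(a)$ has weight $e_i-e_j$.
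\end{lemma}

\begin{proof}
Each Steinberg relation holds in a nilpotent group generated by unipotent elements, and such a group is unipotent. The Campbell--Hausdorff formula therefore gives the first claim. The first identity follows by expanding $[[X_{ij},X_{jk}],X_{ki}]$ with the Jacobi identity. The second follows from the Jacobi identity when $\{k,l\}\neq\{i,j\}$. In the remaining case, write $X_{kl}(a)=[X_{km},X_{ml}(a)]$ with $m\notin\{i,j\}$.
\end{proof}

\section{Symmetries of aspherical manifolds}

Let a group $G$ act on $M^r\in\EA$, and put $\pi=\pi_1(M)$. Passing to the interior, we assume that $M$ has no boundary. Let $G^*$ be the group of pairs consisting of an element of $G$ and a lift of its action to the universal cover $\tilde M$. There is an exact sequence
\[
1\to\pi\to G^*\to G\to1 .
\]
The outer action $G\to\Out(\pi)$ is trivial exactly when the centralizer $C_{G^*}(\pi)$ is a supplement.

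The group $\pi$ is torsion-free of cohomological dimension at most $r$, so its Hirsch length is at most $r$ \cite{hi}. By \cite{hl,we2}, it is virtually an extension of a torsion-free nilpotent group by a free abelian group, both of finite rank. More precisely, there are characteristic subgroups
\[
1=\pi_0\leq\pi_1\leq\dots\leq\pi_s\leq\pi
\]
with $\pi/\pi_s$ finite and each $\pi_i/\pi_{i-1}$ torsion-free abelian of finite rank. Conjugation makes
\[
V=\bigoplus_i(\pi_i/\pi_{i-1})\otimes\Q
\]
a $G^*$-module of dimension at most $r$. If $M$ is closed, then $\pi$ is a virtually solvable Poincar\'e duality group, hence virtually polycyclic of Hirsch length $r$ \cite{bi}. In that case $\dim V=r$ and $V$ has an invariant lattice.

\begin{lemma}\label{key}
Suppose that $G$ is perfect with $(P_r)$ and that $G\to\Out(\pi)$ is nontrivial. There is a supplement $\Gamma<G^*$ such that $K=\Gamma\cap\pi$ acts by scalars on every composition factor of the $\Gamma$-module $V\otimes\C$, and some composition factor $W$ has dimension at least two. In particular, there is a nontrivial homomorphism $G\to\PGL(W)$.
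\end{lemma}

\begin{proof}
Take $\Gamma$ from Lemma \ref{red}, and suppose that all composition factors are one-dimensional. Then some term of the derived series of $\Gamma$ acts trivially on $V$, and so on each $\pi_i/\pi_{i-1}$. Automorphisms acting trivially on the factors of a finite normal series form a solvable group. Hence a further term $\Gamma_2$ centralizes $\pi_s$.

Let $Z=C_\pi(\pi_s)$. Then $[\Gamma_2,\pi]\subset Z$. The subgroup $Z\cap\pi_s$ is central of finite index in $Z$, so $[Z,Z]$ is finite by Schur's theorem. Thus $Z$ is torsion-free abelian. Since $\Gamma_2$ centralizes a finite-index subgroup of $Z$, it centralizes $Z$. So $\Gamma_2$ acts trivially on $Z$ and $\pi/Z$, and $[\Gamma_2,\Gamma_2]$ centralizes $\pi$. As $G$ is perfect, $[\Gamma_2,\Gamma_2]$ is a supplement. The outer action is therefore trivial, a contradiction.
\end{proof}

\begin{lemma}\label{torus}
Suppose that $M$ is closed, $G$ has $(P_r)$, and $V$ is an irreducible $\Q G^*$-module. Then $\pi\cong\Z^r$.
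\end{lemma}

\begin{proof}
Only one factor $\pi_i/\pi_{i-1}$ is nontrivial. So $\pi$ is torsion-free and virtually $\Z^r$, i.e.\ a Bieberbach group, and $V$ is its rational holonomy representation. The group $G$ permutes the isotypic components of the $\Q\pi$-module $V$, and fixes each by $(P_r)$. So there is only one component. By Lutowski \cite[Theorem 1]{lu}, a Bieberbach group whose rational holonomy representation is isotypic is free abelian.
\end{proof}

We also need the following theorem of Conner and Raymond \cite{cr} (see also \cite[Chapter 3]{lr}).

\begin{lemma}\label{abel}
A finite group that acts effectively on a closed aspherical manifold, with trivial outer action on the fundamental group, is abelian.
\end{lemma}

\section{Representations of small degree}

Throughout this section $n\geq3$. The group $\SAut(F_n)$ is perfect and maps onto $\SOut(F_n)$ and $\SL_n(\Z)$. The groups $E_n(R)$ and $EU_{2n}(R,\Lambda)$ are normally generated by the image of $\SL_n(\Z)$ (see \cite[Section 5]{ye3}). Hence all these groups are perfect, and a nontrivial action of any of them induces a nontrivial action of $\SAut(F_n)$.

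The group $H_2(\SL_n(\Z);\Z)$ is finite \cite{mi,vdk1}. So every central extension of $\SL_n(\Z)$ by a torsion-free abelian group splits.

\subsection{Automorphism groups of free groups}

Let $SW_n<\SAut(F_n)$ be the subgroup of signed permutations of a basis. Let $\varepsilon_i$ invert the $i$-th basis element. The products of an even number of the $\varepsilon_i$ form a subgroup $D\cong(\Z/2)^{n-1}$, with $SW_n/D\cong\Sym(n)$. Put $\Delta=\varepsilon_1\cdots\varepsilon_n$. Bridson and Vogtmann prove the following \cite[Theorem 1.2, Proposition 3.1 and its proof]{bv}.

\begin{lemma}\label{bv}
Every action of $\SAut(F_n)$ on a contractible manifold of dimension less than $n$ is trivial. If $\phi$ is a nontrivial homomorphism defined on $\SAut(F_n)$, then one of the following holds:
\begin{enumerate}
\item[(1)] $\phi$ is injective on $SW_n$;
\item[(2)] $n$ is even, $\ker\phi\cap SW_n=\langle\Delta\rangle$, and $\phi$ factors through $\PSL_n(\Z)$;
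\item[(3)] $\ker\phi\cap SW_n=D$, and $\phi$ factors through an embedding of $\SL_n(\F_2)$.
\end{enumerate}
\end{lemma}

For $1\leq i<n$, let $t_i$ be the image of $\varepsilon_i\varepsilon_n$ in cases (1) and (2), and of the elementary matrix $e_{in}(1)$ in case (3). The $t_i$ are commuting involutions. They generate a group of rank $n-1$, or $n-2$ in case (2). In the image of $\phi$, all pairs $\{t_i,t_j\}$ with $i\neq j$ are conjugate, and $t_it_j$ is conjugate to $t_i$.

\begin{lemma}\label{Paut}
The group $\SAut(F_n)$ has $(P_n)$.
\end{lemma}

\begin{proof}
The group $\Sym(n)$ acts effectively on $\R^{n-1}$, so Lemma \ref{bv} settles permutation actions. Let $\phi$ be a nontrivial homomorphism to $\Sp_{2m}(\F_p)$ with $p^m\leq n$. Since $\Sp_2(\F_2)$ and $\Sp_2(\F_3)$ are solvable, $n\geq p^m\geq4$.

If $p$ is odd, the common eigenspaces of the $t_i$ are nondegenerate. So there are at most $m$ of them, and $m\geq n-2$. This gives $3^{n-2}\leq n$, which is false.

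If $p=2$, then $m\geq2$ and a Sylow $2$-subgroup of $\Sp_{2m}(\F_2)$ has order $2^{m^2}$. In each case of Lemma \ref{bv}, the order of the image is divisible by the $2$-part of $2^{n-2}n!$. As $n\geq2^m$, we get $m^2\geq2^{m+1}-3$, which is also false.
\end{proof}

\begin{lemma}\label{projaut}
Let $\F=\R$ or $\C$. If $\phi:\SAut(F_n)\to\PGL_k(\F)$ is nontrivial, then $\dim_\R\F^k\geq n$.
\end{lemma}

\begin{proof}
Choose lifts $J_i\in\GL_k(\F)$ of the $t_i$ with $J_i^2=\pm1$. For $i\neq j$ we have $J_iJ_j=cJ_jJ_i$, where $c=\pm1$ does not depend on the pair. We may assume that $J_i^2=c$. Over $\C$ this is a matter of scaling. Over $\R$ it is automatic, since $(J_iJ_j)^2=c$ and $t_it_j$ is conjugate to $t_i$.

If $c=-1$, the $J_i$ are anticommuting complex structures on the real space $\F^k$. They generate a finite group, so they preserve an inner product. For $v\neq0$, the $n$ vectors $v,J_1v,\dots,J_{n-1}v$ are pairwise orthogonal, and we are done.

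If $c=1$, the $J_i$ are simultaneously diagonalizable. So the $t_i$ generate a group of rank at most $k-1$. This proves the claim unless we are in case (2), $\F=\R$ and $k=n-1$. But then $k$ is odd and $\PGL_k(\R)\cong\SL_k(\R)$ acts effectively on $\R^{n-1}$, contrary to Lemma \ref{bv}.
\end{proof}

\subsection{General linear groups}

Let $S$ be a finite simple $R$-module, with $q=q_S$ and $|S|=q^k$. Then $R$ maps onto $M_k(\F_q)$ and $E_n(R)$ maps onto $\SL_{nk}(\F_q)$. Write $Q_S=\PSL_{nk}(\F_q)$. The number $\beta$ attached to $Q_S$ in Lemma \ref{psl} is $(|S|^n-q)/(q-1)$.

\begin{lemma}\label{fin}
Let $\phi$ be a nontrivial homomorphism defined on $\St_n(R)$, with $\phi(x_{12}(R))$ finite. Then the image of $\phi$ is finite and maps onto some $Q_S$.
\end{lemma}

\begin{proof}
By the Steinberg relations, $\{a:\phi(x_{ij}(a))=1\}$ is an ideal that does not depend on $i,j$. So $\phi$ factors through $\St_n(\bar R)$ for a finite quotient ring $\bar R$. A finite ring has stable rank one, so the kernel of $\St_n(\bar R)\to E_n(\bar R)$ is central for $n\geq3$ \cite{vdk2}. By Schur's theorem, the perfect group $\St_n(\bar R)$ is finite.

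If $J$ is the radical of $\bar R$, the kernel of $E_n(\bar R)\to E_n(\bar R/J)$ is nilpotent. Thus $\St_n(\bar R)$ has a solvable normal subgroup whose quotient is a product of groups $Q_S$. Any simple quotient of the image of $\phi$ is nonabelian, and so is one of these groups.
\end{proof}

\begin{lemma}\label{Plin}
If $n\geq5$ and $h\leq b_n(R)$, then $E_n(R)$ has $(P_h)$.
\end{lemma}

\begin{proof}
The group $\Sym(h)$ embeds in $\GL_{h-1}(\C)$. So Lemmas \ref{fin} and \ref{psl} exclude nontrivial homomorphisms to it.

The group $\Sp_{2m}(\F_p)$ is a quotient of a finite subgroup of $\GL_{p^m}(\C)$, namely a normalizer of a $p$-group of symplectic type \cite[Section 4.6]{kl}. Suppose that $E_n(R)$ maps nontrivially to it and $p^m\leq h$. The same two lemmas give $p^m\geq\beta\geq b_n(R)\geq p^m$ for some $\beta=q(1+q+\dots+q^{nk-2})$. But $\beta$ is not a prime power.
\end{proof}

\begin{lemma}\label{int}
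If $n\geq5$ and $\sigma:\St_n(R)\to\GL_h(\Z)$ is nontrivial, then $h\geq d_n(R)$.
\end{lemma}

\begin{proof}
On a nilpotent subgroup of $\GL_h(\C)$, taking semisimple parts is a homomorphism \cite[Chapter 7]{we1}. Each Steinberg relation lies in a nilpotent subgroup. So the semisimple parts of the $\sigma(x_{ij}(a))$ define a representation $\sigma_s$ of $\St_n(R)$.

The element $x_{12}(a)$ is the commutator of $x_{13}(a)$ and $x_{32}(1)$, and commutes with both. It therefore has determinant one on each of its generalized eigenspaces, so its eigenvalues are roots of unity of order at most $h$. Hence $\sigma_s(x_{12}(R))$ is a diagonalizable group of finite exponent, and is finite. If $\sigma_s$ is nontrivial, Lemmas \ref{fin} and \ref{psl} give $h\geq b_n(R)$.

Otherwise Lemma \ref{lie} applies. The matrices $X_{ij}(a)$ have entries in $\frac1{h!}\Z$, and $\mathfrak{sl}_n(\Q)$ acts nontrivially on $\Q^h$. Choose a weight $\mu=(\mu_1\geq\dots\geq\mu_n)$ of maximal length. Since $\mu\neq0$ and $n\geq5$, we have $\mu_1>\mu_{n-2}$ or $\mu_3>\mu_n$. Replacing $\sigma$ by its dual if necessary, we assume the former.

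Put $j=n-2$, and choose $l\in\{n-1,n\}$ such that the weight $\nu=\mu-e_1+e_l$ is nonzero. Let $v\in\Z^h$ be a nonzero vector of weight $\mu$. By maximality, $X_{ik}(a)v=0$ whenever $i<k$. Define additive subgroups
\[
R_i=\{a\in R:X_{i1}(a)v=0\}.
\]
For $a\in R_l$ and $c\in R$, we have
\[
X_{j1}(ca)v=X_{jl}(c)X_{l1}(a)v-X_{l1}(a)X_{jl}(c)v=0 .
\]
So the left ideal $RR_l$ lies in $R_j$. Since $\mu_1>\mu_j$, we have $X_{j1}v\neq0$. Thus $1$ has infinite additive order in $R/RR_l$.

On the other hand, $a\mapsto X_{l1}(a)v$ embeds $R/R_l$ in a lattice of the weight space $V_\nu$ of $\Q^h$. So $R/RR_l$, modulo its torsion, is a nonzero $R$-module that is free abelian of rank at most $\dim V_\nu$. The Weyl orbit of $\nu$ has at least $n$ elements, whence $h\geq n\dim V_\nu\geq n\,a(R)$.
\end{proof}

\subsection{Classical groups}

Let $G=EU_{2n}(R,\Lambda)$; see \cite{ho} or \cite[Section 3.1]{ye1} for the definition. We index a hyperbolic basis by $\pm1,\dots,\pm n$. For $i\neq\pm j$, the group contains the matrices
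\[
x_{ij}(a)=1+aE_{ij}-a'E_{-j,-i},
\]
where $a'\in R$ is determined by $a$ and the signs of $i,j$. They are additive in $a$. We have $[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)$ when $|i|,|j|,|k|$ are distinct, and $x_{-j,-i}(1)=x_{ij}(-1)$ when $i,j>0$.

Call $I\subset\{\pm1,\dots,\pm n\}$ a \emph{signed set} if it contains exactly one of $i,-i$ for each $i$. Let $P_I$ be the span of the corresponding basis vectors. A unitary matrix preserving $P_I$ and $P_{-I}$ is determined by its restriction to $P_I$. So the $x_{ij}(1)$ with $i,j\in I$ define a homomorphism $\iota_I:\SL_n(\Z)\to G$. The elements of $G$ acting trivially on $P_I$ and on $R^{2n}/P_I$ form an abelian subgroup $A_I$, normalized by the image of $\iota_I$.

\begin{lemma}\label{Psl}
The group $\SL_n(\Z)$ has $(P_{2n})$ if $n\neq4$, and $(P_7)$ if $n=4$.
\end{lemma}

\begin{proof}
For $n\geq5$, use Lemma \ref{Plin} and $b_n(\Z)=2^n-2\geq2n$. By Lemma \ref{fin}, a nontrivial finite quotient of $\SL_n(\Z)$ has order divisible by $|\PSL_n(\F_\ell)|$ for some prime $\ell$. The groups occurring in $(P_6)$ have orders dividing $720$, and no $|\PSL_3(\F_\ell)|$ divides $720$. The groups occurring in $(P_7)$ have order at most $5040<|\PSL_4(\F_2)|$.
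\end{proof}

\begin{lemma}\label{projun}
Let $\rho:G\to\PGL(W)$ be nontrivial, where $W$ is complex and $\dim W<2n$. Then $n=3$, $\dim W\geq4$, and the following hold.
\begin{enumerate}
\item[(i)] No nondegenerate bilinear form on $W$ is preserved up to scalars by $\rho(G)$.
\item[(ii)] $\rho$ does not lift to a linear representation of a central extension of $G$ by a torsion-free group.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $i\neq\pm j$, choose a signed set $I$ containing $i$ and $-j$, and a third element $k\in I$. Then $x_{ij}(1)=[x_{ik}(1),x_{kj}(1)]$ with $x_{kj}(1)\in A_I$. By Lemmas \ref{unip} and \ref{Psl}, $\rho(x_{ij}(1))$ is unipotent. Let $X_{ij}$ be its logarithm and put $H_{ij}=[X_{ij},X_{ji}]$. Lemma \ref{lie} applies to the indices in any one signed set.

Consider the $\mathfrak{sl}_2$-triples
\[
(X_{i,i+1},\,H_i=H_{i,i+1},\,X_{i+1,i})\quad(i<n),\qquad
(X_{n-1,-n},\,H_n=H_{n-1,-n},\,X_{-n,n-1}).
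\]
We claim that each $H_i$ acts on the outer members of the $j$-th triple by $\pm c_{ij}$, where $(c_{ij})$ is the Cartan matrix of type $D_n$. Unless $\{i,j\}=\{n-1,n\}$, both triples belong to one signed set, and Lemma \ref{lie} gives the claim.

For the remaining pair, write $a=n-1$, $b=n$, $c=n-2$. We have $X_{-b,-a}=-X_{ab}$ and $H_{-b,-a}=H_{ab}$. So $H_{ab}$ acts on $X_{ac}$ by $1$ and on $X_{c,-b}$ by $-1$. Hence it commutes with $X_{a,-b}=[X_{ac},X_{c,-b}]$. Also, $H_{ac}$ acts on $X_{ab}$ by $1$, and $H_{c,-b}$ acts on $X_{ab}=-X_{-b,-a}$ by $-1$. Hence $H_{a,-b}=H_{ac}+H_{c,-b}$ commutes with $X_{ab}$. The opposite roots are treated in the same way, and the claim follows.

Thus the $H_i$ commute, and their joint eigenvalues on $W$ are weights of $D_n$. By the representation theory of $\mathfrak{sl}_2$, the set of these weights is invariant under the Weyl group and contains the simple root strings through its members. Some weight is nonzero, since otherwise $\rho$ kills the normally generating image of $\SL_n(\Z)$. For $n\geq4$, a nonzero weight has at least $2n$ conjugates. So $n=3$.

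A nonzero dominant weight of $D_3$ with fewer than six conjugates is $m\omega_2$ or $m\omega_3$, and has four conjugates. If $m\geq2$, a root string produces a second nonzero orbit, and $\dim W\geq8$. So the nonzero weights of $W$ are exactly the four conjugates of $\omega_2$, or those of $\omega_3$. In particular $\dim W\geq4$.

A form as in (i) would be invariant under the $X_{ij}$, and hence under the $H_i$. The set of weights would then be symmetric about $0$, which it is not. This proves (i).

For (ii), let $I=\{1,2,3\}$, $I'=\{1,2,-3\}$ and $\delta=\mathrm{diag}(1,-1,-1)$. Then $\iota_I(\delta)=\iota_{I'}(\delta)$, since both change the signs of the coordinates $\pm2,\pm3$. The two representations of $\mathfrak{sl}_3$ integrate to linear lifts of $\rho\iota_I$ and $\rho\iota_{I'}$. These lifts are unique because $\SL_3(\Z)$ is perfect. They send $\delta$ to $(-1)^{H_2}$ and $(-1)^{H_3}$, which differ on a vector of weight $\omega_2$ or $\omega_3$.

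Suppose that $\rho$ lifts to a central extension $\hat G$ as in (ii). Then $\iota_I$ and $\iota_{I'}$ lift to $\hat G$. The two resulting images of $\delta$ have square one and differ by an element of the torsion-free central kernel. So they are equal, a contradiction.
\end{proof}

\begin{lemma}\label{Pun}
The group $EU_{2n}(R,\Lambda)$ has $(P_{2n})$.
\end{lemma}

\begin{proof}
By Lemma \ref{Psl} and normal generation, only homomorphisms to $\Sym(8)$ and $\Sp_6(\F_2)$ for $n=4$ remain. Both groups embed in $\GL_7(\C)$, the second as the rotation subgroup of the Weyl group of $E_7$. Now apply Lemma \ref{projun} and the fact that $G$ is perfect.
\end{proof}

\section{Proofs of the theorems}

We keep the notation of Section 3. The first lemma contains the case $r=n$ of Theorem \ref{thB}(ii), apart from one application of Lemma \ref{torus}.

\begin{lemma}\label{outaut}
Let $G=\SAut(F_n)$ act on $M^r\in\EA$ with $r\leq n$. If the outer action is nontrivial, then $r=n$ and $V$ is an irreducible $\Q G^*$-module.
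\end{lemma}

\begin{proof}
By Lemma \ref{Paut}, we may take $\Gamma$ and $W$ as in Lemma \ref{key}. Let $U$ be a composition factor of the $\Gamma$-module $V\otimes\R$ whose complexification contains $W$. Either $U\otimes\C=W$, or $U$ is $W$ regarded as a real space. This gives a nontrivial homomorphism $G\to\PGL_k(\F)$ with $\F=\R$ or $\C$ and $\dim_\R\F^k=\dim U$. By Lemma \ref{projaut}, $\dim U\geq n$. So $U=V\otimes\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
We may assume that $G=\SAut(F_n)$. By Lemma \ref{outaut}, the outer action is trivial. So $C=C_{G^*}(\pi)$ is a central extension of $G$ by the center of $\pi$, which is torsion-free. By Schur's theorem, the preimage of $SW_n$ in $C$ has finite commutator subgroup. This subgroup maps isomorphically onto $[SW_n,SW_n]=D\rtimes\Alt(n)$. Hence $D\rtimes\Alt(n)$ acts on $\tilde M$, covering its action on $M$.

We claim that $D$ does not act effectively on $\tilde M$. By Smith theory, the fixed set of a subgroup $H\leq D$ is a nonempty connected mod $2$ cohomology manifold, say of dimension $r(H)$. For a nontrivial character $\chi$ of $D$, put $m_\chi=r(\ker\chi)-r(D)\geq0$. Borel's formula \cite[p.~182, Theorem 4.3]{bo}, applied to the fixed set of $H$, gives
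\[
r(H)-r(D)=\sum_{\chi(H)=1}m_\chi .
\]
Let $\Omega=\{\chi:m_\chi>0\}$. Taking $H=1$ gives $|\Omega|\leq r\leq n-1$. An element killed by all $\chi\in\Omega$ has a fixed set of dimension $r$, so it acts trivially by invariance of domain. If $D$ acts effectively, then $\Omega$ is therefore a basis of the dual of $D$. The group $\Alt(n)$ acts faithfully on $D$ and preserves $\Omega$. So it embeds in $\Sym(n-1)$, which is impossible for $n\geq3$. The claim follows.

By Lemma \ref{bv}, the action on $M$ now factors through $\SL_n(\Z)$. As in \cite{ye2}, the corresponding central extension of $\SL_n(\Z)$ splits, so the action lifts to $\tilde M$. It is trivial by Lemma \ref{bv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Form $G^*$ as before, and suppose that $G\to\Out(\pi/N)$ is trivial. The preimage $\Gamma<G^*$ of the centralizer of $\pi/N$ in $G^*/N$ is a supplement. The group $K=\Gamma\cap\pi$ is an extension of $N$ by the center of $\pi/N$, so it is elementary amenable. Thus $G=\Gamma/K$ acts on $\tilde M/K\in\EA$, covering the given action. Theorem \ref{thA} shows that both actions are trivial. The converse is obvious.
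\end{proof}

In the remaining proofs $M$ is closed and $G$ acts nontrivially. Then the outer action is nontrivial. Indeed, the induced action of $\SAut(F_n)$ is nontrivial, so $SW_n$ acts through a nonabelian group by Lemma \ref{bv}, and Lemma \ref{abel} applies.

\medskip
\begin{proof}[Proof of Theorem \ref{thB}]
The case $r=n$ of (ii) follows from Lemmas \ref{outaut}, \ref{Paut} and \ref{torus}, applied to the induced action of $\SAut(F_n)$.

Let $G=EU_{2n}(R,\Lambda)$ act nontrivially, with $r\leq2n$. By Lemma \ref{Pun}, we may take $\Gamma,K,W$ as in Lemma \ref{key}. It suffices to show that $\dim W=2n$. For then $r=2n$ and $V$ is irreducible, so Lemma \ref{torus} applies. When $n\geq4$, this follows from Lemma \ref{projun}.

Suppose that $n=3$ and $\dim W<6$. By Lemma \ref{projun}, $\dim W\geq4$ and all other composition factors are one-dimensional. Hence $W$ is the complexification of a rational composition factor. That factor has an invariant lattice, so $K$ acts on $W$ by $\pm1$. Replacing $\Gamma$ by $[\Gamma,\Gamma]$, we assume that $\Gamma$ acts trivially on the other factors. By Lemma \ref{projun}(ii), some element of $K$ acts on $W$ by $-1$.

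Let $N$ consist of the elements of $K\cap\pi_s$ that act trivially on $W$. It is normal in $\Gamma$ and has finite index in $K$. It acts unipotently on $V$, so it is a finitely generated torsion-free nilpotent group. The composition factors of its complex Mal'cev Lie algebra $\mathfrak n$ are among those of $V\otimes\C$, counted with multiplicity.

We claim that $\mathfrak n$ is abelian. If $W$ does not occur in $\mathfrak n$, then $\dim\mathfrak n\leq2$ and this is clear. Otherwise $W$ occurs in $\mathfrak a=\mathfrak n/[\mathfrak n,\mathfrak n]$, since the lower central factors are quotients of tensor powers of $\mathfrak a$. Then $[\mathfrak n,\mathfrak n]$ has only trivial composition factors. The module $\bigwedge^2W$ is semisimple, and has no trivial summand by Lemma \ref{projun}(i). If $\mathfrak n$ is not abelian, its second lower central factor is a nonzero quotient of $\bigwedge^2\mathfrak a$. So $\mathfrak a$ has at least two trivial composition factors, and $\dim\mathfrak n\geq4+2+1>r$. This proves the claim.

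Thus $N$ is abelian. Consider the transfer $\tau:K\to N$, which is $\Gamma$-equivariant. The group $K$ acts on $N$ through a finite group, so its elements acting trivially on $W$ centralize $N$. Let $\kappa\in K$ act on $W$ by $-1$, and choose $m>0$ with $\kappa^m\in N$. Then $\kappa^m$ is central in $K$, so
\[
\tau(\kappa^m)=\kappa^{m[K:N]}\neq1
\]
because $\pi$ is torsion-free. Therefore $\ker\tau$ acts trivially on $W$.

The group $K/\ker\tau\cong\tau(K)$ is torsion-free abelian and is centralized by $K$. So $W$ does not occur in $\tau(K)\otimes\C$. Hence the perfect group $G$ acts on $\tau(K)$ unipotently, and thus trivially. Now $\Gamma/\ker\tau$ is a central extension of $G$ by a torsion-free group, and it acts linearly on $W$. This contradicts Lemma \ref{projun}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
An $R$-module that is free abelian of rank $a$ gives a nontrivial homomorphism $E_n(R)\to\GL_{na}(\Z)$. For a finite simple module $S$, the group $E_n(R)$ permutes the $\F_{q_S}$-lines in $S^n$ nontrivially. The integer-valued functions of sum zero on the set of lines form an invariant lattice of rank $(|S|^n-q_S)/(q_S-1)$. So $E_n(R)$ acts nontrivially on $T^r$ for every $r\geq d_n(R)$.

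Conversely, let $G=E_n(R)$ act nontrivially on a closed $M^r\in\EA$ with $r\leq d_n(R)$. By Lemma \ref{Plin}, $G$ has $(P_r)$. Take $\Gamma,K,W$ as in Lemma \ref{key}. Let $U$ be a composition factor of the rational $\Gamma$-module $V$ whose complexification contains $W$, and put $h=\dim U$.

Since $U$ has an invariant lattice, the image $\bar\Gamma$ of $\Gamma$ lies in $\GL_h(\Z)$. The module $U\otimes\C$ is semisimple, so the image $\bar K$ of $K$ is central in $\bar\Gamma$. The group $\bar\Gamma/\bar K$ is a quotient of $G$, and it is nontrivial because $\dim W\geq2$. For $n\geq5$, every central extension of $\St_n(R)$ splits \cite[proof of Theorem 5.10]{mi}. So $\St_n(R)\to\bar\Gamma/\bar K$ lifts to a nontrivial homomorphism $\St_n(R)\to\GL_h(\Z)$.

Lemma \ref{int} gives $d_n(R)\leq h\leq r$. Hence $r=d_n(R)$ and $V=U$ is irreducible. By Lemma \ref{torus}, $\pi\cong\Z^r$.
\end{proof}

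\begin{thebibliography}{99}

\bibitem{bms} H. Bass, J. Milnor and J.-P. Serre, Solution of the congruence subgroup problem for $\SL_n$ ($n\geq3$) and $\Sp_{2n}$ ($n\geq2$), Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem{bi} R. Bieri, Gruppen mit Poincar\'e-Dualit\"at, Comment. Math. Helv. 47 (1972), 373--396.

\bibitem{bo} A. Borel, Seminar on Transformation Groups, Ann. of Math. Studies 46, Princeton, 1960.

\bibitem{bv} M. Bridson and K. Vogtmann, Actions of automorphism groups of free groups on homology spheres and acyclic manifolds, Comment. Math. Helv. 86 (2011), 73--90.

\bibitem{bfh} A. Brown, D. Fisher and S. Hurtado, Zimmer's conjecture for actions of $\SL(m,\Z)$, Invent. Math. 221 (2020).

\bibitem{cr} P. Conner and F. Raymond, Manifolds with few periodic homeomorphisms, Lecture Notes in Math. 299, Springer, 1972, 1--75.

\bibitem{ft} W. Feit and J. Tits, Projective representations of minimum degree of group extensions, Canad. J. Math. 30 (1978), 1092--1102.

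\bibitem{gt} R. Guralnick and P. H. Tiep, Low-dimensional representations of special linear groups in cross characteristics, Proc. London Math. Soc. 78 (1999), 116--138.

\bibitem{ho} A. Hahn and O. T. O'Meara, The Classical Groups and $K$-Theory, Springer, 1989.

\bibitem{hi} J. Hillman, Elementary amenable groups and 4-manifolds with Euler characteristic 0, J. Austral. Math. Soc. Ser. A 50 (1991), 160--170.

\bibitem{hl} J. Hillman and P. Linnell, Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable, J. Austral. Math. Soc. Ser. A 52 (1992), 237--241.

\bibitem{vdk1} W. van der Kallen, The Schur multipliers of $\SL(3,\Z)$ and $\SL(4,\Z)$, Math. Ann. 212 (1974/75), 47--49.

\bibitem{vdk2} W. van der Kallen, Injective stability for $K_2$, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 503--515.

\bibitem{ks} M. Kassabov and M. Sapir, Nonlinearity of matrix groups, arXiv:0904.3153.

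\bibitem{kl} P. Kleidman and M. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge Univ. Press, 1990.

\bibitem{lr} K. B. Lee and F. Raymond, Seifert Fiberings, Amer. Math. Soc., 2010.

\bibitem{lu} R. Lutowski, Flat manifolds with homogeneous holonomy representation, arXiv:1803.07177.

\bibitem{mi} J. Milnor, Introduction to Algebraic $K$-Theory, Ann. of Math. Studies 72, Princeton, 1971.

\bibitem{st} R. Steinberg, Representations of algebraic groups, Nagoya Math. J. 22 (1963), 33--56.

\bibitem{we1} B. A. F. Wehrfritz, Infinite Linear Groups, Springer, 1973.

\bibitem{we2} B. A. F. Wehrfritz, On elementary amenable groups of finite Hirsch number, J. Austral. Math. Soc. Ser. A 58 (1995), 219--221.

\bibitem{wein} S. Weinberger, $\SL(n,\Z)$ cannot act on small tori, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 406--408.

\bibitem{ye1} S. Ye, Low-dimensional representations of matrix groups and group actions on CAT(0) spaces and manifolds, arXiv:1207.6747.

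\bibitem{ye2} S. Ye, The action of matrix groups on aspherical manifolds, arXiv:1609.07699.

\bibitem{ye3} S. Ye, Symmetries of flat manifolds, Jordan property and the general Zimmer program, arXiv:1704.03580.

\bibitem{ye4} S. Ye, A survey of topological Zimmer's program, arXiv:2002.01206.

\end{thebibliography}

\end{document}
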